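# A Short Proof of the Chari–Pressley Theorems on Quantum Affine Algebras at Roots of Unity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $U_\epsilon^{\rm res}(\hat{\mathfrak g})$ be the restricted quantum affine algebra of a complex simple Lie algebra $\mathfrak g$ at a root of unity $\epsilon$ of odd order. Chari and Pressley classified its finite-dimensional irreducible representations by Drinfeld polynomials. They also showed that each is the tensor product of a Frobenius pull-back and an irreducible representation of the Frobenius kernel. We give short proofs of both theorems, for all $\mathfrak g$. The quantum Garland identity on which the original proofs rest is replaced by the inspection of one matrix coefficient in an explicit family of representations.

## 0. Introduction

Let $\hat{\mathfrak g}$ be the untwisted affine Lie algebra of a complex simple Lie algebra $\mathfrak g$. The divided powers of the Chevalley generators of $U_q(\hat{\mathfrak g})$ generate Lusztig's integral form, whose specialization at a root of unity $\epsilon$ is denoted by $U_\epsilon^{\rm res}(\hat{\mathfrak g})$. Chari and Pressley proved that the finite-dimensional irreducible type I representations of this algebra are parametrized by tuples of polynomials ([5], 8.1 and 8.2). They also proved a tensor product theorem of Steinberg type for these representations ([5], 9.1–9.3).

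The main obstacle is to show that the integral form has a triangular decomposition adapted to Drinfeld's loop generators. In [5] this is deduced from a quantum version of an identity of Garland, whose proof takes up Sections 3–5 of that paper. The later treatments known to us, such as [8] and [16], quote the decomposition from [5].

Here the identity is not needed. Over $\mathbb C(q)$ it is easy to put any element in triangular order, so the only question is whether the coefficients have poles at $\epsilon$. Lemma 3.1 shows that a pole would be visible in a matrix coefficient of one of the representations of Section 2, where the integral form evidently acts without poles.

Two further steps become short. The relation between the positive and negative halves of a highest weight is obtained in [5], and for hyper loop algebras in [9], by an indirect uniqueness argument. In Theorem 5.2 it comes from interchanging two $q$-commuting operators. Irreducibility under the Frobenius kernel is deduced in [5] from a criterion for tensor products of evaluation representations to be irreducible. In Theorem 6.2 it comes from the fact that certain symmetric polynomials have no common zero.

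Several ingredients are borrowed. The representations of Section 2 are, up to normalization, those of Ginzburg and Vasserot on the equivariant $K$-theory of cotangent bundles of Grassmannians [17], written in the fixed point basis. Nakajima ([14], Section 12) used Hall–Littlewood polynomials to show that divided powers act integrally on them. We use this in the opposite direction, to obtain information about the algebra. The description of the positive part by symmetric polynomials is the shuffle realization of Feigin–Odesskii and Enriquez [6]. See [7] for its behaviour at roots of unity, and [15] for its use in describing irreducible representations at generic $q$. As in [5], we construct representations by specialization, and we follow the outline of Lusztig's proof [10] of the tensor product theorem in finite type.

No result of [5] is assumed. The explicit tensor product description for $\mathfrak g=sl_2$ in [5], 9.6 is a separate result, which we neither use nor reprove.

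## 1. Preliminaries

This section fixes notation and states the standard facts about quantum groups that we use. General references are [2] and [12].

Let $I$ and $\hat I=I\sqcup\{0\}$ be the sets of nodes of $\mathfrak g$ and $\hat{\mathfrak g}$. Let $(a_{ij})_{i,j\in\hat I}$ be the Cartan matrix, and $d_i$ its coprime symmetrizing integers. Write the highest root as $\sum_{i\in I}\theta_i\alpha_i$, and put $\theta_0=1$. As in [5], $\epsilon$ is a primitive $\ell$th root of unity, where $\ell\ge3$ is odd, and prime to $3$ in type $G_2$. Put
$$K=\mathbb C(q),\qquad A=\{f\in K\mid f\text{ is regular at }\epsilon\},\qquad \pi=q-\epsilon,$$
and $q_i=q^{d_i}$, $\epsilon_i=\epsilon^{d_i}$. Note that $\ell>-a_{ij}$ for all $i,j$, and that $1+q_i^{2r}$ is a unit of $A$ for all $r\in\mathbb Z$. We use the symmetric $q$-integers $[n]_q$. If $x$ is a generator attached to the node $i$, then $x^{(n)}=x^n/[n]_{q_i}!$.

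Let $\hat U_q$ be the Drinfeld–Jimbo algebra of $\hat{\mathfrak g}$ over $K$, with generators $e_i^\pm,k_i^{\pm1}$ $(i\in\hat I)$ and comultiplication
$$\Delta(e_i^+)=e_i^+\otimes k_i+1\otimes e_i^+,\quad \Delta(e_i^-)=e_i^-\otimes1+k_i^{-1}\otimes e_i^-,\quad\Delta(k_i)=k_i\otimes k_i.$$
The $k_i^{\pm1}$ and $(e_i^\pm)^{(n)}$ generate a Hopf $A$-subalgebra $\hat U_A$, and $U_\epsilon^{\rm res}(\hat{\mathfrak g})=\hat U_A/\pi\hat U_A$. Let $C_i\subset\hat U_A$ be the $A$-algebra generated by $k_i^{\pm1}$ and the elements
$$\begin{bmatrix}k_i;s\\ t\end{bmatrix}=\prod_{j=1}^t\frac{k_iq_i^{s-j+1}-k_i^{-1}q_i^{-s+j-1}}{q_i^j-q_i^{-j}}\qquad(s\in\mathbb Z,\ t\ge0).$$
Modulo $\pi$, it is generated by $k_i^{\pm1}$ and $\left[{k_i;0\atop\ell}\right]$. One has
$$(e_i^+)^{(r)}(e_i^-)^{(s)}=\sum_{t=0}^{\min(r,s)}(e_i^-)^{(s-t)}\begin{bmatrix}k_i;2t-r-s\\ t\end{bmatrix}(e_i^+)^{(r-t)}.\tag1$$

The element $c=\prod_{i\in\hat I}k_i^{\theta_i}$ is central. A representation of $U_\epsilon^{\rm res}(\hat{\mathfrak g})$ is of *type I* if $c$ and all the $k_i^\ell$ act as one. (In [5] a square root of $c$ is adjoined and required to act as one, which gives the same representations.) A vector has *$i$-weight* $n\in\mathbb Z$ if every $f(k_i)\in C_i$ multiplies it by the value of $f(q_i^n)$ at $q=\epsilon$. It has *weight* $\lambda$ if it has $i$-weight $\lambda(\check\alpha_i)$ for all $i\in I$.

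From the finite type theory ([1], [10]) we need only the following fact. A finite-dimensional representation of $U_{\epsilon_i}^{\rm res}(sl_2)$ on which $k^\ell=1$ is the direct sum of its weight spaces, and the weights $n$ and $-n$ have equal multiplicities.

Let $U_q=\hat U_q/(c-1)$, let $U_A$ be the image of $\hat U_A$ in $U_q$, and let $U_\epsilon=U_A/\pi U_A$.

**Lemma 1.1.** *Every finite-dimensional type I representation of $U_\epsilon^{\rm res}(\hat{\mathfrak g})$ factors through $U_\epsilon$.*

*Proof.* The representation has a basis of vectors having an $i$-weight $n_i$ for each $i\in\hat I$. The generators preserve the *level* $\sum_i\theta_id_in_i$, so we may assume that the level is constant. Each $n_i$ has average zero over the basis, so the level is zero.

Let $E^\pm$ be the $A$-algebra generated by the $(e_i^\pm)^{(n)}$, which is a free $A$-module, and let $\hat C$ be the algebra generated by the $C_i$. By (1) and the usual triangular decomposition of $\hat U_q$, we have $\hat U_A=E^-\otimes\hat C\otimes E^+$. So the kernel of $\hat U_A\to U_A$ is generated by the elements of $\hat C$ that are divisible by $c-1$ in $K[k_i^{\pm1}]_{i\in\hat I}$. These annihilate every weight vector of level zero. $\square$

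Let $\mathcal B$ be the extended affine braid group. It acts on $\hat U_A$ and $U_A$ by Lusztig's automorphisms $T_i$ $(i\in\hat I)$ and by diagram automorphisms. Let $Y_i\in\mathcal B$ $(i\in I)$ be the commuting elements attached to the fundamental coweights. Choose signs $o(i)$ that are opposite at adjacent nodes of $I$, and put $x_{i,r}^\pm=o(i)^rY_i^{\mp r}(e_i^\pm)$. Thus $(x_{i,r}^\pm)^{(n)}\in U_A$.

**Theorem 1.2** (Drinfeld; Beck [2], 4.7). *The algebra $U_q$ is generated by the $x_{i,r}^\pm$ $(i\in I,\ r\in\mathbb Z)$ and commuting elements $k_i^{\pm1},p_{i,r}$ $(i\in I,\ r\ne0)$. Its defining relations are the Drinfeld–Serre relations for pairs of distinct nodes, together with*
$$k_ix_{j,s}^\pm k_i^{-1}=q_i^{\pm a_{ij}}x_{j,s}^\pm,\qquad[p_{i,r},x_{j,s}^\pm]=\pm q_i^r\frac{[ra_{ij}]_{q_i}}{[r]_{q_i}}x_{j,r+s}^\pm,\tag2$$
$$x_{i,r+1}^\pm x_{j,s}^\pm-q_i^{\pm a_{ij}}x_{i,r}^\pm x_{j,s+1}^\pm=q_i^{\pm a_{ij}}x_{j,s}^\pm x_{i,r+1}^\pm-x_{j,s+1}^\pm x_{i,r}^\pm,\tag3$$
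$$[x_{i,r}^+,x_{j,s}^-]=\delta_{ij}\frac{\psi_{i,r+s}^+-\psi_{i,r+s}^-}{q_i-q_i^{-1}}.\tag4$$
*Here $\psi^\pm_{i,\mp n}=0$ for $n>0$, and*
$$\sum_{n\ge0}\psi^\pm_{i,\pm n}u^n=k_i^{\pm1}\frac{\mathcal P_i^\pm(q_i^{\mp2}u)}{\mathcal P_i^\pm(u)},\qquad \mathcal P_i^\pm(u)=\sum_{n\ge0}P_{i,\pm n}u^n=\exp\Big(-\sum_{r>0}\frac{p_{i,\pm r}}ru^r\Big).$$

In the customary notation $p_{i,r}=rq_i^rh_{i,r}/[r]_{q_i}$, and the $P_{i,n}$ are the elements so denoted in [5]. The relations admit an anti-automorphism $\Phi$ that interchanges $x_{i,r}^+$ with $x_{i,r}^-$ and fixes $k_i$ and $p_{i,r}$.

For $\mathfrak g=sl_2$ we omit the subscript $i$. In this case $e_0^+$ and $e_0^-$ are, up to sign, $k^{-1}x_1^-$ and $x_{-1}^+k$, so $U_A$ is generated by $k^{\pm1}$ and the $(x_r^\pm)^{(n)}$. Restoring the subscript defines a homomorphism $\varphi_i$ from the algebra for $sl_2$, with parameter $q_i$, to the algebra for $\mathfrak g$.

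We use four properties of $\mathcal B$ (see [11], Section 2, and [2], Sections 2, 3.2 and 3.8).

* (B1) The $T_i$ and $Y_i$ with $i\in I$ generate $\mathcal B$.
* (B2) In $U_q$, each $Y_j$ fixes all the $k_i$. For $i\ne j$ in $I$, it also fixes the $x_{i,r}^\pm$ and commutes with $T_i$.
* (B3) $T_i\varphi_i=\varphi_iT_1$, if the sign chosen for $sl_2$ is $o(i)$.
* (B4) For some $j\in I$, an element of $\mathcal B$ takes $e_j^\pm$ to $e_0^\pm$.

Finally we recall the situation for generic $q$. Let $\Pi$ be the set of polynomials in $\mathbb C[u]$ with constant term one. Elements of $\Pi^I$ are multiplied componentwise.

**Theorem 1.3** ([4], 3.3 and 3.4). *Let $\mathbf P=(P_i)\in\Pi^I$, and write $P_i(u)=\prod_j(1-b_{ij}u)$ with $b_{ij}\ne0$. There is a finite-dimensional representation $V_q(\mathbf P)$ of $U_q$ with a vector $v_{\mathbf P}\neq0$ such that*
$$x_{i,r}^+.v_{\mathbf P}=0,\qquad k_i.v_{\mathbf P}=q_i^{\deg P_i}v_{\mathbf P},\qquad p_{i,r}.v_{\mathbf P}=\Big(\sum_jb_{ij}^r\Big)v_{\mathbf P}.\tag5$$
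*The vector $v_{\mathbf P}\otimes v_{\mathbf P'}$ satisfies (5) for the product $\mathbf P\mathbf P'$.*

In [4], $q$ is a transcendental complex number. This makes no difference, because the algebraic closure of $K$ is isomorphic to $\mathbb C$ and irreducible highest weight representations remain irreducible under extension of scalars.

We shall use repeatedly the fact that, if $N\ge2\rho$, the power sums $a_1^r+\dots+a_N^r$ with $0<|r|\le\rho$ are algebraically independent. Indeed, their Jacobian $\det(ra_j^{r-1})$ with respect to any $2\rho$ of the variables is non-zero. In particular, a polynomial in the $k_i^{\pm1}$ and $p_{i,r}$ is zero if it vanishes at the eigenvalues in (5) whenever the $P_i$ have simple roots.

## 2. Some Representations

In Sections 2 and 3 we take $\mathfrak g=sl_2$. Everything in them holds equally with $q_i$ in place of $q$.

Let $a=(a_1,\dots,a_N)$ be a sequence of distinct non-zero complex numbers, and let $J=\{1,\dots,N\}$. For $S\subseteq J$, put $S'=J\setminus S$ and $a_S=(a_j)_{j\in S}$. For disjoint $S,T\subseteq J$, put
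$$\zeta(S,T)=\prod_{i\in S,\,j\in T}\zeta(a_i,a_j)\in A,\qquad\text{where }\ \zeta(z,w)=\frac{qz-q^{-1}w}{z-w}.$$

**Proposition 2.1.** *There is a representation $M(a)$ of $U_q$ with $K$-basis $\{v_S\}_{S\subseteq J}$, given by*
$$k.v_S=q^{N-2|S|}v_S,\qquad p_r.v_S=\Big(\sum_{j\notin S}a_j^r-q^{2r}\sum_{j\in S}a_j^r\Big)v_S,$$
$$x_r^+.v_S=\sum_{i\in S}a_i^r\,\zeta(S\setminus i,\,i)\,v_{S\setminus i},\qquad x_r^-.v_S=\sum_{i\notin S}a_i^r\,\zeta(i,\,S'\setminus i)\,v_{S\cup i}.$$

*Proof.* The relations (2) are immediate. For $m\in\mathbb Z^n$, put
$$\Theta_m(z_1,\dots,z_n)=\sum_{w\in\Sigma_n}w\Big(z_1^{m_1}\cdots z_n^{m_n}\prod_{i<j}\zeta(z_i,z_j)\Big),$$
where the symmetric group $\Sigma_n$ permutes the variables. Composing the operators gives
$$\begin{aligned}x_{m_1}^+\cdots x_{m_n}^+.v_S&=\sum_{T\subseteq S,\ |T|=n}\Theta_m(a_T)\,\zeta(S\setminus T,T)\,v_{S\setminus T},\\ x_{m_n}^-\cdots x_{m_1}^-.v_S&=\sum_{T\subseteq S',\ |T|=n}\Theta_m(a_T)\,\zeta(T,S'\setminus T)\,v_{S\cup T}.\end{aligned}\tag6$$
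For either sign, (3) therefore follows if $\Theta_{(r+1,s)}-q^2\Theta_{(r,s+1)}$ is antisymmetric in $r$ and $s$. This holds because $(z_1-q^2z_2)\zeta(z_1,z_2)$ is antisymmetric in $z_1$ and $z_2$.

It remains to check (4). If $j\in S$ and $i\notin S$, the coefficient of $v_{(S\setminus j)\cup i}$ is
$$a_j^ra_i^s\,\zeta(a_i,a_j)\,\zeta(S\setminus j,j)\,\zeta(i,S'\setminus i)$$
in both $x_r^+x_s^-.v_S$ and $x_s^-x_r^+.v_S$. Hence $(q-q^{-1})[x_r^+,x_s^-]$ multiplies $v_S$ by
$$(q-q^{-1})\Big(\sum_{i\notin S}-\sum_{i\in S}\Big)a_i^{r+s}\,\zeta(S\setminus i,i)\,\zeta(i,S'\setminus i).$$
This is the sum of the residues of $z^{r+s-1}\psi_S(z)$ at the points $a_i$, where
$$\psi_S(z)=\prod_{j\in S}\zeta(a_j,z)\prod_{j\notin S}\zeta(z,a_j).$$
By the formulas for $k$ and $p_r$, the series $\sum_n\psi_n^+z^{-n}$ and $\sum_n\psi_n^-z^{-n}$ act on $v_S$ as the expansions of $\psi_S$ at $\infty$ and at $0$. So (4) is the residue theorem. $\square$

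Changing the signs of $k$ and of all the $x_r^+$ gives a second representation on the same space. We denote it by $M^-(a)$, and put $M^+(a)=M(a)$.

For a sequence of integers $m=(m_1\ge\dots\ge m_n)$, put $\langle m\rangle=\prod_r[n_r]_q!$, where $n_r$ is the number of entries equal to $r$. Define
$$X_m^+=\frac{x_{m_1}^+\cdots x_{m_n}^+}{\langle m\rangle},\qquad X_m^-=\frac{x_{m_n}^-\cdots x_{m_1}^-}{\langle m\rangle},\qquad F_m=\frac{\Theta_m}{\langle m\rangle}.$$
The $X_m^\pm$ are products of divided powers, and they act by (6) with $F_m$ in place of $\Theta_m$.

By definition, $F_m$ is the Hall–Littlewood polynomial $P_m(z;q^{-2})$ multiplied by $q^{\sum_{r<s}n_rn_s}$. We need two elementary properties of these polynomials ([13], Chapter III, Section 2; negative entries are removed by multiplying by a power of $z_1\cdots z_n$). First, the $F_m$ with $m$ of length $n$ form an $A$-basis of
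$$\mathcal S_n=A[z_1^{\pm1},\dots,z_n^{\pm1}]^{\Sigma_n}.$$
Second, if $\mathcal E_j$ is the $j$th elementary symmetric function,
$$F_{(r,\dots,r)}=(z_1\cdots z_n)^r,\qquad F_{(1^j,0^{n-j})}=q^{j(n-j)}\mathcal E_j.\tag7$$

By (6) and (7), the lattice $L(a)=\bigoplus_SAv_S$ is preserved by $U_A$, in both $M^+(a)$ and $M^-(a)$. It is clearly preserved by the $p_r$ as well.

## 3. An Integrality Lemma

By an *expansion* of $y\in U_q$ we mean an expression of $y$ as a finite sum
$$y=\sum_{m,p,m'}X_m^-\,f_{m,p,m'}(k)\,p\,X_{m'}^+,\qquad f_{m,p,m'}\in K[k^{\pm1}].\tag8$$
Here $m,m'$ run over weakly decreasing sequences, possibly empty, and $p$ runs over monomials in the $p_r$.

Every element has an expansion. Indeed, (2) and (4) move the $x^-_r$ to the left and the $x^+_r$ to the right. For $r<s$, (3) rewrites $x_r^+x_s^+$ as a combination of products $x_{s'}^+x_{r'}^+$ with $r\le r'\le s'\le s$ and $r'+s'=r+s$. Each such step either lowers the sum of the squares of the subscripts or removes an inversion, so the process ends. The $x_r^-$ are ordered in the same way.

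Write $C$ for the algebra $C_i\subset K[k^{\pm1}]$ of Section 1.

**Lemma 3.1.** *If $y\in U_A$, then all the coefficients $f_{m,p,m'}$ in any expansion of $y$ belong to $C$.*

We first draw the consequences. Let $\mathcal N$ be the left ideal of $U_A$ generated by the $(x_r^+)^{(n)}$ with $n>0$. Let $U_{A,n}^\pm$ be the $A$-span of the $X_m^\pm$ with $m$ of length $n$.

**Corollary 3.2.** (a) *All the $p_r$ and $P_r$ belong to $U_A$.*

(b) *For $n\ge0$ we have, modulo $\mathcal N$,*
$$(x_0^+)^{(n)}(x_1^-)^{(n)}\equiv(-1)^nq^{-n^2}k^nP_n,\qquad(x_{-1}^+)^{(n)}(x_0^-)^{(n)}\equiv(-1)^nq^{n^2}k^{-n}P_{-n}.\tag9$$

(c) *$U_{A,n}^\pm$ contains every product of divided powers of the $x_r^\pm$ of total degree $n$, and is stable under every $\operatorname{ad}p_r$.*

(d) *The map $X_m^+\mapsto F_m$ is an $A$-module isomorphism $U_{A,n}^+\to\mathcal S_n$. It turns $\operatorname{ad}p_r$ into multiplication by $(1+q^{2r})(z_1^r+\dots+z_n^r)$.*

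For generic $q$, congruences of the form (9) go back to [3].

*Proof.* (a), (b). Compute $(x_1^+)^{(n)}(x_0^+)^{(N-n)}.v_J$ from (6) and (7), once in two steps and once in one. This gives
$$\sum_{|T|=n}\zeta(T,T')\prod_{i\in T}a_i=q^{n(N-n)}\mathcal E_n(a).\tag{10}$$

Now expand $y=(x_0^+)^{(n)}(x_1^-)^{(n)}$ by the procedure above. Apart from $k^{\pm1}$, only the $x_r^+$ with $r\ge0$ and the $x_r^-,p_r$ with $r\ge1$ appear. In each term the subscripts add up to $n$, and $m,m'$ have the same length.

Let $y_0$ be the sum of the terms in which $m,m'$ are empty. In $M(a)$ we have, by (6), (7) and (10),
$$y_0.v_\emptyset=y.v_\emptyset=q^{n(N-n)}\mathcal E_n(a)v_\emptyset=(-1)^nq^{-n^2}k^nP_n.v_\emptyset.$$
Since $N$ and $a$ are arbitrary, $y_0=(-1)^nq^{-n^2}k^nP_n$.

In the other terms, $p$ involves only $p_1,\dots,p_{n-1}$. By induction on $n$ and 3.1, these terms lie in $\mathcal N$. This proves the first congruence and shows that $P_n\in U_A$. Since $P_n+p_n/n\in\mathbb Q[p_1,\dots,p_{n-1}]$, we also get $p_n\in U_A$.

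The same argument applies to $(x_{-1}^+)^{(n)}(x_0^-)^{(n)}$. Now only the $x_r^-$ with $r\le0$ and the $x_r^+,p_r$ with $r\le-1$ appear. One uses (10) with $q$ and the $a_i$ replaced by their inverses, a substitution that leaves $\zeta(T,T')$ unchanged.

(c) Such a product lies in $U_A$, and by (a) so does its commutator with $p_r$. Both are $K$-linear combinations of the $X_m^\pm$ with $m$ of length $n$. By 3.1, the coefficients lie in $K\cap C=A$.

(d) Take $N=n$. Then $X_m^+.v_J=F_m(a)v_\emptyset$, so the $X_m^+$ are linearly independent. The eigenvalues of $p_r$ on $v_\emptyset$ and $v_J$ differ by $(1+q^{2r})\sum_ja_j^r$. $\square$

*Proof of 3.1.* We first observe that $f\in K[k^{\pm1}]$ lies in $C$ if and only if $f(q^N),f(-q^N)\in A$ for all large $N$. The generators of $C$ have this property. Conversely, suppose that $f$ has it for $N\ge s$. At $k=\pm q^N$, the element $\left[{k;-s\atop t}\right]$ vanishes if $s\le N<s+t$, and equals $(\pm1)^t$ if $N=s+t$. So these elements and their products with $k$ are linearly independent, and by counting dimensions those with $t\le t_0$ span the same space as $k^{-t_0},\dots,k^{t_0+1}$. Thus
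$$f=\sum_t(\beta_t+\gamma_tk)\begin{bmatrix}k;-s\\ t\end{bmatrix},\qquad\beta_t,\gamma_t\in K.$$
Evaluating at $\pm q^s,\pm q^{s+1},\dots$ in turn gives $\beta_t\pm\gamma_tq^{s+t}\in A$. Hence $\beta_t,\gamma_t\in A$, and $f\in C$.

Suppose now that the lemma fails for some expansion. Multiply it by the least power of $\pi$ that brings all its coefficients into $C$, and discard the terms whose coefficients then lie in $\pi C$. The result is a non-empty sum $y'$ of the form (8), with all coefficients in $C\setminus\pi C$, such that
$$y'.L(a)\subseteq\pi L(a)\quad\text{in }M^\pm(a),\text{ for all }a.$$

Choose a term of $y'$ in which the length $n'$ of $m'$ is least, and let $n$ be the length of $m$ in that term. Choose $\rho$ so that only $p_r$ with $|r|\le\rho$ occur in $y'$. By the observation above, there are a sign and an integer $N\ge n+n'+2\rho$ such that the coefficient $f$ of the chosen term satisfies $f(\pm q^N)\notin\pi A$.

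Take disjoint $S,T\subseteq J$ with $|S|=n'$ and $|T|=n$. Each $X_{m'}^+$ in $y'$ either annihilates $v_S$ or takes it to a multiple of $v_\emptyset$. So, by (6), the coefficient of $v_T$ in $y'.v_S$, computed in $M^\pm(a)$, is
$$(\pm1)^{n'}\zeta(T,T')\sum f_{m,p,m'}(\pm q^N)\,F_m(a_T)\,p(a)\,F_{m'}(a_S).$$
The sum is over the terms in which $m,m'$ have lengths $n,n'$, and $p(a)$ is obtained from $p$ by substituting $\sum_{j\in J}a_j^r$ for $p_r$.

At $q=\epsilon$ this coefficient vanishes for all $a$, while $\zeta(T,T')$ is a non-zero rational function of $a$. So the sum vanishes identically at $q=\epsilon$. But the $F_m$ remain linearly independent at $q=\epsilon$. Moreover, the variables $a_T$, the variables $a_S$ and the power sums with $0<|r|\le\rho$ are jointly algebraically independent, because at least $2\rho$ variables lie outside $S\cup T$. Hence every $f_{m,p,m'}(\pm q^N)$ in the sum lies in $\pi A$, contrary to the choice of $N$. $\square$

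## 4. A Triangular Decomposition

From now on $\mathfrak g$ is arbitrary. For $i\in I$, let $U_i^\pm$ be the $A$-algebra generated by the $(x_{i,r}^\pm)^{(n)}$, and let $U_A^\pm$ be the algebra generated by all the $U_i^\pm$. Let $U_A^0$ be the commutative algebra generated by the $C_i$ and the $p_{i,r}$ (equivalently, the $C_i$ and the $P_{i,r}$) for $i\in I$. It lies in $U_A$ by 3.2(a).

**Proposition 4.1.** *We have $U_A^0U_i^\pm=U_i^\pm U_A^0$ for all $i\in I$, and*
$$U_A=U_A^-\,U_A^0\,U_A^+.$$

*Proof.* The $C_j$ can be moved past $U_i^\pm$, because $C_j$ is stable under $k_j\mapsto q_j^{\pm1}k_j$. By (2), and since $1+q_i^{2r}$ is a unit, $\operatorname{ad}p_{j,r}$ agrees on $U_i^\pm$ with an $A$-multiple of $\operatorname{ad}p_{i,r}$. So it preserves $U_i^\pm$, by 3.2(c). This proves the first assertion.

Next, let $U'$ be the $A$-algebra generated by $U_A^+$, $U_A^-$ and the $k_i^{\pm1}$. We show that $U'=U_A$. The $Y_i^{\pm1}$ clearly preserve $U'$. Let $T=T_i^{\pm1}$ with $i\in I$. By (B3), $T(U_i^\pm)\subseteq U'$. For $j\ne i$, (B2) gives
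$$T\big((x_{j,r}^\pm)^{(n)}\big)=o(j)^{rn}\,Y_j^{\mp r}\,T\big((e_j^\pm)^{(n)}\big).$$
This lies in $U'$, since $T((e_j^\pm)^{(n)})$ is an $A$-linear combination of products of divided powers of $e_i^\pm$ and $e_j^\pm$ ([12], 37.1.3). By (B1), $U'$ is stable under $\mathcal B$. By (B4), it contains the $(e_0^\pm)^{(n)}$, so $U'=U_A$.

Finally, put $B_i=U_A^0U_i^+$. We have $U_i^+U_j^-\subseteq U_j^-B_i$, by (4) if $i\ne j$ and by 3.1 if $i=j$. Hence $B_iU_j^-\subseteq U_j^-B_i$ for all $j$, and so $B_iU_A^-\subseteq U_A^-B_i$. It follows that $U_A^-U_A^0U_A^+$ is stable under left multiplication by $U_A^-$ and by every $B_i$. These generate $U_A$. $\square$

## 5. Classification

Let $\mathcal N$ now be the left ideal of $U_A$ generated by all the $(x_{i,r}^+)^{(n)}$ with $n>0$. A *highest weight* is an $A$-algebra homomorphism $\Lambda:U_A^0\to A/\pi A=\mathbb C$ with $\Lambda(k_i)^\ell=1$ for all $i$. A vector $v\neq0$ in a representation of $U_\epsilon$ is a *highest weight vector* for $\Lambda$ if $\mathcal N.v=0$ and $U_A^0$ acts on $v$ by $\Lambda$.

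**Proposition 5.1.** *For each highest weight $\Lambda$ there is, up to isomorphism, exactly one irreducible representation $V(\Lambda)$ of $U_\epsilon$ with a highest weight vector $v$ for $\Lambda$. The only vectors of $V(\Lambda)$ annihilated by $\mathcal N$ are the multiples of $v$. Every finite-dimensional irreducible type I representation of $U_\epsilon^{\rm res}(\hat{\mathfrak g})$ is isomorphic to exactly one $V(\Lambda)$.*

*Proof.* Grade $U_A$ by the root lattice of $\mathfrak g$. By 4.1, $\mathcal NU_A^0\subseteq\mathcal N$, and the degree zero part of $U_A$ is the sum of $U_A^0$ and the degree zero part of $\mathcal N$. This sum is direct, since an element of $U_A^0\cap\mathcal N$ annihilates every $v_{\mathbf P}$ in 1.3.

So the degree zero part of $U_A/(\mathcal N+U_A\ker\Lambda)$ is one-dimensional, and all its other degrees are negative. The $C_i$ act on different graded pieces by different characters, so all subrepresentations are graded. There is therefore a unique irreducible quotient $V(\Lambda)$. By 4.1, a non-zero homogeneous vector of negative degree annihilated by $\mathcal N$ would generate a proper subrepresentation of $V(\Lambda)$. This proves the first two assertions.

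For the last, use 1.1 and take a common eigenvector of $U_A^0$ in a weight space of maximal weight. $\square$

**Theorem 5.2.** *$V(\Lambda)$ is finite-dimensional if and only if there is $\mathbf P=(P_i)\in\Pi^I$ such that, for all $i\in I$,*
$$\Lambda(k_i)=\epsilon_i^{\deg P_i},\quad\Lambda\left(\begin{bmatrix}k_i;0\\ \ell\end{bmatrix}\right)=\begin{bmatrix}\deg P_i\\ \ell\end{bmatrix}_{\epsilon_i},\quad\Lambda(\mathcal P_i^+(u))=P_i(u),\quad\Lambda(\mathcal P_i^-(u))=\frac{Q_i(u)}{Q_i(0)},\tag{11}$$
*where $Q_i(u)=u^{\deg P_i}P_i(u^{-1})$.*

We then write $V(\mathbf P)$ for $V(\Lambda)$. The first two conditions say that $v$ has $i$-weight $\deg P_i$. All four together say that $\Lambda$ is the reduction modulo $\pi$ of the character in (5).

*Proof.* Suppose that $V=V(\Lambda)$ is finite-dimensional. Let $\lambda$ be the weight of $v$, fix $i\in I$, put $N=\lambda(\check\alpha_i)$, and omit the subscript $i$ from the generators. The weights of the $U_{\epsilon_i}^{\rm res}(sl_2)$-module $\bigoplus_{n\ge0}V_{\lambda-n\alpha_i}$ are symmetric about zero. So $N\ge0$, the space $V_{\lambda-N\alpha_i}$ is a line, and $V_{\lambda-n\alpha_i}=0$ for $n>N$. By (9), $\Lambda(P_{\pm n})=0$ for $n>N$.

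Applying $Y_i^r$ to (1), we find that
$$(x_{-r}^+)^{(n)}(x_r^-)^{(N)}.v=(x_r^-)^{(N-n)}.v\qquad(0\le n\le N,\ r\in\mathbb Z).\tag{12}$$
In particular $(x_r^-)^{(N)}.v\ne0$, so $(x_1^-)^{(N)}.v=\gamma\,(x_0^-)^{(N)}.v$ for some $\gamma\ne0$.

Let $n,n'\ge0$ with $n+n'=N$. By (3), $x_0^+x_{-1}^+=q_i^2x_{-1}^+x_0^+$. Using this and (12),
$$\begin{aligned}(x_0^+)^{(n)}(x_1^-)^{(n)}.v&=(x_0^+)^{(n)}(x_{-1}^+)^{(n')}(x_1^-)^{(N)}.v\\&=\gamma\epsilon_i^{2nn'}(x_{-1}^+)^{(n')}(x_0^+)^{(n)}(x_0^-)^{(N)}.v\\&=\gamma\epsilon_i^{2nn'}(x_{-1}^+)^{(n')}(x_0^-)^{(n')}.v.\end{aligned}$$
When both ends are evaluated by (9), the powers of $\epsilon_i$ cancel and we obtain
$$\Lambda(P_n)=(-1)^N\gamma\,\Lambda(P_{-n'}).$$
Taking $n=N$ gives $\Lambda(P_N)=(-1)^N\gamma\ne0$. So $\Lambda(\mathcal P_i^+(u))$ is a polynomial of degree $N$, and $\Lambda(P_{-n'})=\Lambda(P_{N-n'})/\Lambda(P_N)$. This is (11).

Conversely, let $\Lambda$ be given by (11), and put $L_{\mathbf P}=U_A.v_{\mathbf P}\subseteq V_q(\mathbf P)$. By (5) and 4.1, the top weight space of $L_{\mathbf P}$ is $Av_{\mathbf P}$. So $v_{\mathbf P}\notin\pi L_{\mathbf P}$, and $V(\Lambda)$ is a quotient of $L_{\mathbf P}/\pi L_{\mathbf P}$. Elements of $L_{\mathbf P}$ that are linearly independent modulo $\pi$ are linearly independent over $K$, because a relation can be scaled so that its coefficients lie in $A$ and one of them is a unit. Hence $\dim V(\Lambda)\le\dim_KV_q(\mathbf P)<\infty$. $\square$

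**Corollary 5.3.** *The tensor product of highest weight vectors of $V(\mathbf P)$ and $V(\mathbf P')$ is a highest weight vector for the highest weight attached to $\mathbf P\mathbf P'$.*

*Proof.* The $U_A$-submodule $L_{\mathbf P}\otimes_AL_{\mathbf P'}$ of $V_q(\mathbf P)\otimes V_q(\mathbf P')$ maps onto $V(\mathbf P)\otimes V(\mathbf P')$. Now apply 1.3. $\square$

*Remark.* In [5], highest weight representations are defined over $U_\epsilon^{\rm res}(\hat{\mathfrak g})$ rather than over its quotient $U_\epsilon$. Theorem 5.2 holds in that reading too. Up to a power of $c^{1/2}$, the element $p_{i,r}$ lifts to $KE^+$ or $KE^-$ ([2], Section 6). The lift lies in $E^\pm$, by 3.2(a) and the decomposition in the proof of 1.1. The commutator of the lifts of $p_{i,\ell}$ and $p_{i,-\ell}$ is an invertible multiple of $(c^{2\ell}-1)/\pi$ ([2], 4.7), so this element annihilates every highest weight vector. A highest weight vector satisfying (11) therefore has level zero, and the representation it generates factors through $U_\epsilon$ as in 1.1.

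## 6. A Factorization Theorem

Following [8], call $P\in\Pi$ *acyclic* if it has no factor $1-bu^\ell$ with $b\ne0$. Each $\mathbf P\in\Pi^I$ is uniquely a product $\mathbf P^0\mathbf P^1$ in which the $P_i^0$ are acyclic and the $P_i^1$ are polynomials in $u^\ell$.

**Theorem 6.1.** *For every $\mathbf P\in\Pi^I$, there is an isomorphism of representations of $U_\epsilon^{\rm res}(\hat{\mathfrak g})$*
$$V(\mathbf P)\cong V(\mathbf P^0)\otimes V(\mathbf P^1).$$

This will follow from the next two theorems, which describe the factors.

**Theorem 6.2.** *If every $P_i$ is acyclic, then $V(\mathbf P)$ is irreducible under the subalgebra of $U_\epsilon$ generated by the $x_{i,r}^\pm$ $(i\in I,\ r\in\mathbb Z)$.*

In particular, it is irreducible under the algebra $U_\epsilon^{\rm fin}(\hat{\mathfrak g})$ of [5], which is generated by these elements and $U_A^0$.

Lusztig's Frobenius homomorphism ${\rm Fr}:U_\epsilon^{\rm res}(\hat{\mathfrak g})\to U(\hat{\mathfrak g})$ is the surjection that takes $k_i$ to $1$, takes $(e_i^\pm)^{(\ell n)}$ to $(\bar e_i^\pm)^n/n!$, and annihilates the other divided powers ([12], Chapter 35). Here the $\bar e_i^\pm$ are the Chevalley generators of $\hat{\mathfrak g}$. It intertwines the quantum and classical actions of $\mathcal B$ ([12], 41.1). So it acts in the same way on the $(x_{i,r}^\pm)^{(n)}$, with $\bar e_i^\pm$ replaced by the classical loop generator $\bar x_{i,r}^\pm=\bar e_i^\pm\otimes t^r$.

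Given $\mathbf R\in\Pi^I$, write $R_i(u)=\prod_s(1-b_su)^{\mu_s(\check\alpha_i)}$, with distinct $b_s\in\mathbb C^\times$ and dominant weights $\mu_s$. Let $\overline V(\mathbf R)$ be the tensor product of the irreducible $\mathfrak g$-modules of highest weights $\mu_s$. We let $\hat{\mathfrak g}$ act through $\mathfrak g[t,t^{-1}]$, by evaluation at $t=b_s$ on the $s$th factor. This representation is irreducible, because the evaluation map $\mathfrak g[t,t^{-1}]\to\bigoplus_s\mathfrak g$ is onto.

**Theorem 6.3.** *If $P_i(u)=R_i(u^\ell)$ for all $i\in I$, then $V(\mathbf P)\cong{\rm Fr}^*\,\overline V(\mathbf R)$.*

*Proof of 6.2.* Let $v$ be a highest weight vector of $V=V(\mathbf P)$, of weight $\lambda$. Let $Z$ be the common kernel of the $x_{i,r}^+$ in $V$. By (2), $Z$ is stable under $U_A^0$, and so is the sum of its weight spaces. We shall prove that $Z=\mathbb Cv$.

Fix $i\in I$, and let $\mathcal S_n$ act on $V$ through 3.2(d) and $\varphi_i$. If $W\subseteq V$ is stable under $U_A^0$, let $\mathcal I_n(W)\subseteq\mathcal S_n$ be the set of elements that annihilate $W$. By 3.2(d), it is stable under multiplication by every power sum $z_1^r+\dots+z_n^r$. These generate $\mathcal S_n$, so $\mathcal I_n(W)$ is an ideal. It contains $\pi$.

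*Step I: $Z$ is stable under every $(x_{i,r}^+)^{(\ell)}$.*

We must show that $x_{j,s}^+(x_{i,r}^+)^{(\ell)}$ annihilates $Z$. The element $1\in\mathcal S_{\ell+1}$ acts as $(x_{i,0}^+)^{(\ell+1)}$, which equals $(x_{i,0}^+)^{(\ell)}x_{i,0}^+$ in $U_\epsilon$. Hence $\mathcal I_{\ell+1}(Z)=\mathcal S_{\ell+1}$, and by 3.2(c) this settles the case $j=i$.

If $j\ne i$, then since $\ell>-a_{ij}$ we have the higher Serre relation ([12], 7.1.5)
$$\sum_{n=0}^\ell(-1)^nq_i^{n(1-a_{ij}-\ell)}(e_i^+)^{(n)}e_j^+(e_i^+)^{(\ell-n)}=0.$$
Apply $Y_i^{-r}Y_j^{-s}$. In $U_\epsilon$, every term with $n>0$ then has a right factor $x_{i,r}^+$ or $x_{j,s}^+$. So the term with $n=0$ annihilates $Z$.

*Step II: $W=Z_{\lambda-\ell\alpha_i}$ is annihilated by every $(x_{i,r}^+)^{(\ell)}$.*

By the Nullstellensatz, it suffices to show that the elements of $\mathcal I_\ell(W)$, taken at $q=\epsilon$, have no common zero in $(\mathbb C^\times)^\ell$. For $0<n<\ell$, the element $(x_{i,1}^+)^{(n)}(x_{i,0}^+)^{(\ell-n)}$ annihilates $Z$. So $\mathcal E_1,\dots,\mathcal E_{\ell-1}\in\mathcal I_\ell(W)$, by (7).

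Write $P_i(u)=\prod_{t=1}^N(1-a_tu)$, where $N=\deg P_i$. We claim that $\mathcal I_\ell(W)$ also contains
$$G_s=\sum_{j=1}^\ell z_j^s\prod_{t=1}^N(z_j-a_t)\qquad(s\in\mathbb Z).$$
Work in the algebra for $sl_2$, and let $X_a\in U_{A,\ell}^+$ correspond to $G_s$. By 4.1 and 3.2(c), $V_{\lambda-\ell\alpha_i}=U_{A,\ell}^-.v$. So it is enough to prove that $X_aX.v=0$ for every $X\in U_{A,\ell}^-$.

Let $a$ vary in $(\mathbb C^\times)^N$. Modulo $\mathcal N$, the product $X_aX$ is congruent to an element of $U_A^0$ that depends polynomially on $a$. Substituting $k=q_i^N$ and $p_r=\sum_ta_t^r$ in this element gives a Laurent polynomial $h(a)$ over $A$. If the $a_t$ are distinct, $h(a)$ is the eigenvalue of $X_aX$ on $v_\emptyset\in M(a)$. This is zero, because $X_a.v_T=G_s(a_T)v_\emptyset=0$ whenever $|T|=\ell$. Hence $h$ vanishes identically. For the $a$ coming from $P_i$, (11) shows that $X_aX$ multiplies $v$ by the value of $h(a)$ at $q=\epsilon$. The claim follows.

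Suppose that $(b_1,\dots,b_\ell)$ is a common zero. The vanishing of $\mathcal E_1,\dots,\mathcal E_{\ell-1}$ means that $\prod_j(1-b_ju)=1-bu^\ell$ for some $b\ne0$. In particular, the $b_j$ are distinct. By the Vandermonde determinant, the vanishing of $G_0,\dots,G_{\ell-1}$ then forces each $b_j$ to be one of the $a_t$. So $1-bu^\ell$ divides $P_i$, which is impossible. This completes Step II.

If $Z\ne\mathbb Cv$, let $\mu$ be maximal among the weights of $Z$ other than $\lambda$. By Step I, $(x_{i,r}^+)^{(\ell)}$ annihilates $Z_\mu$ unless $\mu=\lambda-\ell\alpha_i$. By Step II, it does so in that case too. In $U_\epsilon$, every divided power of $x_{i,r}^+$ is a multiple of a monomial in $x_{i,r}^+$ and $(x_{i,r}^+)^{(\ell)}$. So $\mathcal N.Z_\mu=0$, contradicting 5.1. Hence $Z=\mathbb Cv$.

Now let $V'\ne0$ be a subspace of $V$ stable under all the $x_{i,r}^\pm$. Long products of the $x_{i,r}^+$ act as zero, so $V'$ meets $Z$ non-trivially, and $v\in V'$. By 4.1, $\Phi$ preserves $U_A$, and so makes $V^*$ an irreducible representation. It has the same highest weight as $V$, and its highest weight vector $v^*$ satisfies $v^*(v)\ne0$. If $V'\neq V$, the same argument applied to the annihilator of $V'$ in $V^*$ shows that this annihilator contains $v^*$. That is impossible, since $v\in V'$. $\square$

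*Proof of 6.3.* The pull-back is irreducible, finite-dimensional and of type I, so it is $V(\mathbf P')$ for some $\mathbf P'$. The tensor product $\bar v$ of the highest weight vectors of the factors is annihilated by $\mathcal N$, so it is the highest weight vector. By (9), $P_{i,n}.\bar v=0$ unless $\ell$ divides $n$, and
$$P_{i,\ell n}.\bar v=(-1)^n\frac{(\bar x_{i,0}^+)^n}{n!}\frac{(\bar x_{i,1}^-)^n}{n!}.\bar v=\sum_{n_1+n_2+\dots=n}\ \prod_s(-b_s)^{n_s}\binom{\mu_s(\check\alpha_i)}{n_s}\bar v.$$
The scalar on the right is the coefficient of $u^n$ in $R_i$. So $P_i'(u)=R_i(u^\ell)$. $\square$

*Proof of 6.1.* Put $V^0=V(\mathbf P^0)$ and $V^1=V(\mathbf P^1)$. By 5.3, it suffices to show that $V^0\otimes V^1$ is irreducible. Let $\mathcal A$ be the image of $U_\epsilon$ in $\operatorname{End}(V^0\otimes V^1)$.

Let $\mathfrak u\subset U_\epsilon$ be the Frobenius kernel, that is, the subalgebra generated by the $e_i^\pm$ and $k_i^{\pm1}$ for $i\in\hat I$. For $i\neq j$, the formulas for $T_i(e_j^\pm)$ and $T_i^{-1}(e_j^\pm)$ involve only divided powers of exponent less than $\ell$, because $-a_{ij}<\ell$. So $\mathfrak u$ is stable under $\mathcal B$, and contains every $x_{i,r}^\pm$.

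By 6.3, each $e_i^\pm$ acts on $V^1$ as zero and each $k_i$ acts as one. Hence every $x\in\mathfrak u$ acts on $V^0\otimes V^1$ as $x\otimes1$. By 6.2 and Burnside's theorem, $\mathcal A$ contains $\operatorname{End}(V^0)\otimes1$.

For the same reason, and because $k_i^\ell$ acts as one on $V^0$, the element $(e_i^\pm)^{(\ell)}$ acts as $(e_i^\pm)^{(\ell)}\otimes1+1\otimes\bar e_i^\pm$. So $\mathcal A$ contains $1\otimes\bar e_i^\pm$ for all $i\in\hat I$. Since $V^1$ is irreducible under $\hat{\mathfrak g}$, these generate $1\otimes\operatorname{End}(V^1)$. Hence $\mathcal A=\operatorname{End}(V^0\otimes V^1)$. $\square$
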